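\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amsfonts,amssymb,mathtools}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Arc-analytic triangulation of subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that every compact subanalytic set is the homeomorphic image of a polyhedron under a subanalytic arc-analytic mapping of any prescribed finite class of differentiability. The mapping can be chosen so that given continuous subanalytic functions become arc-analytic, and it is semialgebraic if the data are. In particular, every compact subanalytic set has an arc-analytic uniformization with finite fibres. Neither the triangulation nor the uniformization can be made analytic in general.
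\end{abstract}


\section{Introduction}
\label{sec:intro}

A subset of $\R^n$ is \emph{subanalytic} if, near each point of $\R^n$, it coincides with a projection of a bounded semianalytic set. It is \emph{globally subanalytic} if it is subanalytic in the projective space $\R\mathbb{P}^n$. The same terms are applied to mappings through their graphs. A mapping $H:\R^N\to\R^n$ is \emph{arc-analytic} when $H\circ\gamma$ is analytic for each analytic arc $\gamma$. We call a continuous $H$ \emph{blow-analytic} when $H\circ\pi$ is analytic for some finite composite $\pi$ of blowings-up of $\R^N$ with smooth algebraic centres.

By a \emph{standard complex} in $\R^N$ we mean a subcomplex of the simplex spanned by the standard basis vectors. Every finite simplicial complex is isomorphic to a standard one. Simplices are relatively open unless we say otherwise. We prove the following triangulation theorem.

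\begin{theorem}
\label{thm:main}
Let $X\subset\R^n$ be a compact subanalytic set, let $X_1,\dots,X_s\subset X$ be subanalytic in $\R^n$, let $f:X\to\R^m$ be continuous and subanalytic, and let $p\in\N$. There exist a standard complex $K$ in some $\R^N$ and globally subanalytic mappings $H:\R^N\to\R^n$ and $F:\R^N\to\R^m$ such that:
\begin{itemize}
\item[(i)] $H$ maps $|K|$ homeomorphically onto $X$, its restriction to each simplex is an analytic embedding, and each $X_i$ is a union of images of simplices;
\item[(ii)] $F=f\circ H$ on $|K|$;
\item[(iii)] $H$ and $F$ are arc-analytic, blow-analytic and of class $C^p$ on all of $\R^N$.
\end{itemize}
If $X$, the $X_i$ and $f$ are semialgebraic, then $H$ and $F$ can be chosen semialgebraic.
\end{theorem}

Arc-analytic mappings were introduced by Kurdyka \cite{Ku}. They can be used to describe a set by equations or by parameters. For semialgebraic sets the question of equations is settled. Adamus and Seyedinejad proved that the zero sets of arc-analytic functions are exactly the arc-symmetric sets \cite{AS1}, and that arc-analytic functions extend from such sets \cite{AS2}. (A set is \emph{arc-symmetric} if it contains every analytic arc of which it contains a subarc.) A subanalytic theory was begun in \cite{A1}, but Adamus \cite{A2} has recently found subanalytic arc-symmetric sets with no subanalytic arc-analytic equation, even locally.

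The classical results on parameters are Hironaka's uniformization and rectilinearization theorems (see \cite{BM0}) and their versions for functions, due to Bierstone and Milman \cite{BM1} and Parusi\'nski \cite{Pa1}. These parametrizations are far from injective: they contract hypersurfaces, and the images of their charts overlap. They rest on local blowings-up, which in general cannot be replaced by global ones \cite{BP}. Theorem~\ref{thm:main} gives one global, injective parametrization, with no symmetry assumption on $X$ or on $f$.

\begin{remark}
\label{rem:comp}
The triangulations of {\L}ojasiewicz \cite{Lo} and Hironaka \cite{Hi} are analytic on open simplices, and only continuity is asserted at the faces. Triangulations of class $C^1$ were constructed by Ohmoto and Shiota \cite{OS}, and of class $C^p$ by Paw{\l}ucki \cite{Paw}. Fernando, Ghiloni and Paw{\l}ucki \cite{FGP} obtain $C^\infty$ triangulations in low dimensions, and in all dimensions analyticity up to the faces of codimension one. What is new in Theorem~\ref{thm:main} is regularity of analytic type at faces of every codimension. Analyticity itself is impossible (Proposition~\ref{prop:no-analytic}). Our proof of differentiability is independent of \cite{Paw}. It does not replace Paw{\l}ucki's theorem, which holds in every o-minimal structure and keeps the complex in $\R^n$.
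\end{remark}

Section~\ref{sec:prelim} recalls the preparation theorem and introduces two classes of functions on a simplex. In Section~\ref{sec:proof} we construct a triangulation on which given functions are locally fractional monomials times analytic units, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:cons} contains the uniformization theorem and other consequences. The last section shows the limits of these results. It includes a real analytic surface in a three-manifold with no subanalytic arc-analytic equation.


\section{Preliminaries}
\label{sec:prelim}

We write \emph{definable} for globally subanalytic. Everything in Sections~\ref{sec:prelim} and~\ref{sec:proof} remains valid if definable is read as semialgebraic, and this gives the last assertion of Theorem~\ref{thm:main}.

We use analytic cell decomposition, the ordinary triangulation theorem, the definable Tietze theorem and the {\L}ojasiewicz inequality; see \cite{vdD,DM}. We also use the good directions lemma \cite[Ch.\,7, \S4]{vdD}: if $S\subset\R^n$ is definable and $\dim S<n$, then after a linear change of coordinates every line parallel to the last axis meets $S$ in a finite set.

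Points of $\R^n$ are written $(x,y)\in\R^{n-1}\times\R$. A cell is either a \emph{graph} or a \emph{band} over a cell of $\R^{n-1}$. Two positive functions are \emph{comparable}, written $u\asymp v$, if $u/v$ lies between two positive constants.

The following preparation theorem is due to Parusi\'nski \cite{Pa2} and to Lion and Rolin \cite{LR}. Miller \cite{Mi} proved it for every Weierstrass system, which covers the semialgebraic case.

\begin{theorem}
\label{thm:prep}
For every definable $g:\R^n\to\R$ there is a cell decomposition of $\R^n$ such that, on each band $C$, either $g=0$ or
\begin{equation}
\label{eq:prep}
g(x,y)=a(x)\,|y-\theta(x)|^r\,U(\psi(x,y)),\qquad
\psi_i(x,y)=c_i(x)\,|y-\theta(x)|^{r_i}.
\end{equation}
Here $a,\theta,c_i$ are definable, $r,r_i\in\Q$, neither $a$ nor $y-\theta$ vanishes on $C$, the mapping $\psi=(\psi_1,\dots,\psi_k)$ is bounded on $C$, and $U$ is analytic and nowhere zero near the closure of $\psi(C)$.
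\end{theorem}

We call $\theta$ the \emph{centre} of the band.
\medskip

Let $\sigma$ be a $d$-simplex with barycentric coordinates $\lambda_0,\dots,\lambda_d$. A \emph{monomial} on $\sigma$ is a function $\lambda_0^{a_0}\cdots\lambda_d^{a_d}$ with $a_i\in\Q$ and $\sum a_i=0$. The monomials embed $\sigma$ in a product of copies of $[0,\infty]$. Let $\sigma^*$ be the closure of the image. This is a compact space to which every monomial extends continuously. Each of its \emph{basic} open sets is given by open conditions on finitely many monomials.

A function $u:\sigma\to\R$ is \emph{regular at} $\omega\in\sigma^*$ if
\begin{equation}
\label{eq:regular}
u=\Psi(m_1,\dots,m_k)\quad\text{on }V\cap\sigma,
\end{equation}
where $V$ is a basic neighbourhood of $\omega$, the $m_i$ are monomials finite on $V$, and $\Psi$ is analytic on an open set containing $(m_1,\dots,m_k)(V)$. Such a function has a value at $\omega$, by continuity.

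Let $\OO(\sigma)$ be the algebra of functions that are regular at every point of $\sigma^*$. Its elements are bounded and analytic on $\sigma$. Let $\U(\sigma)$ be the set of positive functions $u$ such that, for every $\omega\in\sigma^*$, the quotient of $u$ by some monomial is regular and has a positive value at $\omega$. Put $\U_0(\sigma)\coloneqq\U(\sigma)\cup\{0\}\cup(-\U(\sigma))$. When we apply the operators $\lambda_i\partial/\partial\lambda_i$, we regard functions on $\sigma$ as homogeneous of degree zero in $\lambda$.

\begin{lemma}
\label{lem:rules}
\begin{itemize}
\item[(i)] The operators $\lambda_i\partial/\partial\lambda_i$ preserve $\OO(\sigma)$. If $u\in\OO(\sigma)^k$ and $\Psi$ is analytic near the closure of $u(\sigma)$, then $\Psi\circ u\in\OO(\sigma)$.
\item[(ii)] The set $\U(\sigma)$ is closed under sums, products and rational powers. It contains every affine function that is positive on $\sigma$.
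\item[(iii)] If $u\in\OO(\sigma)$, $v\in\U(\sigma)$ and $uv$ is bounded, then $uv\in\OO(\sigma)$. If moreover $|uv|\asymp1$, then $uv\in\U_0(\sigma)$. In particular, bounded elements of $\U_0(\sigma)$ belong to $\OO(\sigma)$.
\item[(iv)] Let $\varphi:\tau\to\sigma$ be a mapping of simplices with $\lambda_i\circ\varphi\in\U(\tau)$ for all $i$, for instance an affine mapping. Then composition with $\varphi$ sends $\OO(\sigma)$ into $\OO(\tau)$ and $\U(\sigma)$ into $\U(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) follows from \eqref{eq:regular} and the chain rule.

(ii) Products and powers are clear. Consider $mu+m'u'$, where $m,m'$ are monomials and $u,u'$ are regular and positive at $\omega$. By symmetry we may assume that $m'/m$ is finite at $\omega$. Then $u+(m'/m)u'$ is regular and positive there. This settles sums. Hence $1/\lambda_i=\sum_j\lambda_j/\lambda_i$ lies in $\U(\sigma)$. A positive affine function is a non-zero combination of the $\lambda_i$ with non-negative coefficients, so it lies in $\U(\sigma)$ too.

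(iii) Fix $\omega\in\sigma^*$. It suffices to show that $mu$ is regular at $\omega$ whenever $m$ is a monomial and $mu$ is bounded near $\omega$. Choose a representation \eqref{eq:regular} with $mu$ bounded on $V\cap\sigma$. Let $E$ be the finite set consisting of $m$, the $m_i$, and the monomials defining $V$.

In the coordinates $\log(\lambda_i/\lambda_0)$, the simplex is $\R^d$ and the logarithms of monomials are the rational linear forms. Cover $\R^d$ by finitely many closed rational simplicial cones of dimension $d$, on each of which no logarithm of a member of $E$ changes sign. The point $\omega$ is in the closure of one of these cones. Write that cone as $\{z_1\leq1,\dots,z_d\leq1\}$, where the $z_j$ are monomials and $z:\sigma\to(0,\infty)^d$ is bijective. After replacing the $z_j$ by suitable roots, every member of $E$ has the form $z^{\alpha}$ or $z^{-\alpha}$ with $\alpha\in\N^d$.

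Put $b\coloneqq z(\omega)\in[0,1]^d$. As $z\to b$, every member of $E$ tends to its value at $\omega$, and it is analytic in $z$ near $b$ if that value is finite. Thus all points of $\sigma$ with $z$ close to $b$ lie in $V$, and on them $u$ is given by a convergent power series in $z-b$. Write $m=z^\beta$ with $\beta\in\Z^d$. Since $z^\beta u$ is bounded for positive $z$ near $b$, this series is divisible by $z_j^{-\beta_j}$ whenever $b_j=0$ and $\beta_j<0$. Hence $mu$ is analytic in $z$ near $b$, as required.

If $|uv|\asymp1$, then $uv$ has constant sign and no zero on $\sigma^*$, so $uv\in\U_0(\sigma)$. For the last assertion take $u=1$.

(iv) For every monomial $m$ on $\sigma$ we have $m\circ\varphi\in\U(\tau)$, by (ii). An element of $\U(\tau)$ extends to a continuous function $\tau^*\to[0,\infty]$, and it is regular wherever it is finite. So $\varphi$ extends to a continuous mapping $\tau^*\to\sigma^*$, and the local representations can be composed.
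\qed
\end{proof}


\section{Proof of the main theorem}
\label{sec:proof}

We follow the classical construction of a triangulation by successive projections \cite{Lo,Hi,vdD}. Valette \cite{V} combined it with the preparation theorem to control the \emph{size} of given functions on simplices. We need their exact analytic form. The difficulty is that a triangulation is built from graphs of continuous functions, whereas the cells and centres of Theorem~\ref{thm:prep} depend on the direction of projection and need not extend continuously to the boundaries of their bases.

The first lemma reduces the analytic problem to one about sizes, in a form that is independent of linear coordinates. The next two solve the problem about sizes with continuous graphs.

\begin{lemma}
\label{lem:tests}
Let $g_1,\dots,g_s:\R^n\to\R$ be definable. There exist a finite partition $\PP$ of $\R^n$ into definable sets and positive definable functions $\eta_1,\dots,\eta_k$ on $\R^n$ with the following property. If $\sigma$ is a simplex, $\varphi\in\OO(\sigma)^n$ maps $\sigma$ into one member of $\PP$, and each $\eta_j\circ\varphi$ is comparable to an element of $\U(\sigma)$, then $g_i\circ\varphi\in\U_0(\sigma)$ for all $i$.
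\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By passing to common refinements, it is enough to treat one function $g$. Apply Theorem~\ref{thm:prep} to $g$. Then apply the inductive hypothesis to the functions $a,\theta,c_i$ of all the bands, and to the functions $g(x,\xi(x))$ for all the graphs $y=\xi(x)$, each extended by zero to $\R^{n-1}$. Let $\PP$ be the common refinement of the cell decomposition and the pull-back of the resulting partition of $\R^{n-1}$. To the positive functions obtained on $\R^{n-1}$ add one more function $\eta$, equal to $|y-\theta(x)|$ on each band where \eqref{eq:prep} holds and to $1$ elsewhere.

Let $\varphi=(\varphi',\varphi_n)$ satisfy the assumptions. All the functions of $x$ listed above belong to $\U_0(\sigma)$ after composition with $\varphi'$. So we may assume that $\varphi(\sigma)$ lies in a band where \eqref{eq:prep} holds. By Lemma~\ref{lem:rules},
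\[
v\coloneqq1+|\theta\circ\varphi'|\in\U(\sigma)\qquad\text{and}\qquad
u\coloneqq(\varphi_n-\theta\circ\varphi')/v\in\OO(\sigma).
\]
By assumption, $|uv|=\eta\circ\varphi\asymp w$ for some $w\in\U(\sigma)$. Lemma~\ref{lem:rules}(iii), applied to $u$ and $v/w$, gives $\eta\circ\varphi\in\U(\sigma)$. Therefore the $\psi_i\circ\varphi$ are bounded elements of $\U_0(\sigma)$, and so belong to $\OO(\sigma)$. It follows that $U\circ\psi\circ\varphi$ belongs to $\OO(\sigma)$ and is bounded away from zero. All three factors in \eqref{eq:prep} thus pull back to elements of $\U_0(\sigma)$.
\qed
\end{proof}

The next proof uses a monotonicity argument of the kind familiar from the Yomdin--Gromov lemma \cite{Gr}.

\begin{lemma}
\label{lem:walls}
Let $S\subset\R^n$ be a closed definable set with finite fibres over $\R^{n-1}$, and let $\eta_1,\dots,\eta_k$ be positive definable functions on $\R^n$, analytic outside $S$. Let $Q=B\times[-R,R]$ be a compact box. There exist a constant $C$ and continuous definable functions $-R=\xi_0\leq\xi_1\leq\dots\leq\xi_l=R$ on $B$, whose graphs cover $S\cap Q$, such that
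\[
\left|\frac{\partial_y\eta_j}{\eta_j}(x,y)\right|\leq\frac{C}{\min\{y-\xi_i(x),\,\xi_{i+1}(x)-y\}}
\]
for all $j$, whenever $\xi_i(x)<y<\xi_{i+1}(x)$.
\end{lemma}

\begin{proof}
Put $\rho_j\coloneqq\partial_y\eta_j/\eta_j$ on $\R^n\setminus S$. Apply Theorem~\ref{thm:prep} to each $\eta_j$. Differentiating \eqref{eq:prep} gives $|\rho_j|\leq C_0/|y-\theta|$ on every band. Hence there are a number $M$ and sets $\Theta_x\subset\R$ of at most $M$ points such that
\begin{equation}
\label{eq:theta}
|\rho_j(x,y)|\leq C_0/\mathrm{dist}(y,\Theta_x)\qquad\text{for }(x,y)\notin S,\ y\notin\Theta_x .
\end{equation}

The polynomials $P(y)$ of degree at most $n+1$ with $P(0)=0$ form a space of dimension $n+1$. Given $(x,y)\notin S$, at most one of them makes $\rho_j(x,\cdot)+P$ constant near $y$. The polynomials that arise in this way therefore form a definable set of dimension at most $n$. Choose $P_j$ outside this set. Then
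\[
T\coloneqq Q\cap\Big(S\cup\bigcup_j\{(x,y)\notin S:\ \partial_y\rho_j(x,y)+P_j'(y)=0\}\Big)
\]
is compact and definable, and its fibres over $B$ are finite.

By cell decomposition and triangulation of $B$, the set $T$ is a finite union of graphs of continuous definable functions over the images of open simplices. Each of these functions extends continuously to the closed simplex. Indeed, its set of limit values at a boundary point is connected, because the simplex is convex, and this set lies in a fibre of $T$. By the Tietze theorem, the functions extend further to continuous definable functions $B\to[-R,R]$. Add the constants $\pm R$ and arrange the values in increasing order at each point. This gives $\xi_0,\dots,\xi_l$.

Let $\xi_i(x)<y<\xi_{i+1}(x)$, and let $\delta$ be the minimum in the statement. The function $\rho_j(x,\cdot)+P_j$ is monotone on $(y-\delta,y+\delta)$. Each of the intervals $(y-\delta,y)$ and $(y,y+\delta)$ contains a point at distance at least $\delta/(2M+2)$ from $\Theta_x$. Applying \eqref{eq:theta} at these two points, we get
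\[
|\rho_j(x,y)|\leq(2M+2)C_0/\delta+2\sup\nolimits_{[-R,R]}|P_j|.
\]
Since $\delta\leq R$, the estimate follows.
\qed
\end{proof}

\begin{lemma}
\label{lem:size}
Let $w$ be a positive definable function on $A\subset\R^{n-1}$. Let $G(x,s)$ be a positive definable function on $\{x\in A,\ 0<s<w(x)\}$, of class $C^1$ in $s$, with $|\partial_sG|/G\leq C/\min\{s,w-s\}$. Then $A$ has a finite definable partition such that, over each piece, $G$ is comparable to a finite product of rational powers of functions of the form
\[
s,\qquad w(x)-s,\qquad b(x),\qquad s+b(x),\qquad w(x)-s+b(x),
\]
where the functions $b$ are positive and definable.
\end{lemma}

\begin{proof}
Consider first the range $0<s\leq w/2$. There the assumption gives $G(x,s)\asymp G(x,s')$ whenever $1/4\leq s/s'\leq4$. Apply Theorem~\ref{thm:prep} to $G$, extended by zero. Cut the interval $(0,w/2)$ at the graphs of the decomposition, and at $|\theta|/2$ and $2|\theta|$ for every centre $\theta$. After partitioning $A$, the cuts are given by definable functions $0=b_0<b_1<\dots<b_l=w/2$, and each region $b_i<s<b_{i+1}$ lies in one band, with centre $\theta$, and falls under one of three cases:
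\begin{itemize}
\item $s\leq|\theta|/2$, and then $|s-\theta|\asymp|\theta|$;
\item $s\geq2|\theta|$, and then $|s-\theta|\asymp s$;
\item $|\theta|/2\leq s\leq2|\theta|$, and then $G(x,s)\asymp G(x,b_{i+1}(x))$.
\end{itemize}
In each case $G\asymp a_i(x)s^{r_i}$ on the region, with $a_i$ positive and definable and $r_i\in\Q$. Continuity of $G$ in $s$ gives $a_{i-1}b_i^{r_{i-1}}\asymp a_ib_i^{r_i}$ for $0<i<l$. Consequently,
\[
G(x,s)\asymp G_0(x,s)\coloneqq a_0\,s^{r_0}\prod_{i=1}^{l-1}\Big(\frac{s+b_i}{b_i}\Big)^{r_i-r_{i-1}}\qquad\text{for }0<s\leq w/2.
\]
For $w/2\leq s<w$ we have $G_0(x,s)\asymp G_0(x,w/2)\asymp G(x,w/2)$. Let $G_1$ be the function obtained in the same way from $G(x,w-s)$. Then $G(x,s)\asymp G_0(x,s)\,G_1(x,w-s)/G(x,w/2)$ for $0<s<w$.
\qed
\end{proof}

We can now rectilinearize finitely many definable functions by one homeomorphism. The functions need not be continuous or bounded.

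\begin{proposition}
\label{prop:normal}
Let $X\subset\R^n$ be compact and definable, and let $g_1,\dots,g_s:\R^n\to\R$ be definable. There exist a finite simplicial complex $K$ in $\R^n$ and a definable homeomorphism $h:|K|\to X$ such that, for every $\sigma\in K$, the restriction $h|_\sigma$ is an analytic embedding with components in $\OO(\sigma)$, and $g_i\circ h|_\sigma\in\U_0(\sigma)$ for all $i$.
\end{proposition}

\begin{proof}
An element of $\U_0(\sigma)$ vanishes everywhere or nowhere. So the triangulation is compatible with every set whose characteristic function is among the $g_i$. We add the characteristic function of $X$ to the list. It then suffices to triangulate some compact set containing $X$, and to pass to a subcomplex.

We use induction on $n$, the case $n=0$ being trivial. Take $\PP$ and $\eta_1,\dots,\eta_k$ from Lemma~\ref{lem:tests}. Let $S$ be a closed definable set of dimension less than $n$ which contains the boundaries of the members of $\PP$, and outside which the $\eta_j$ are analytic. The property in Lemma~\ref{lem:tests} is unaffected by a linear change of coordinates, so we may assume that $S$ has finite fibres over $\R^{n-1}$. Choose a box $Q=B\times[-R,R]$ containing $X$, and take $\xi_0,\dots,\xi_l$ from Lemma~\ref{lem:walls}. Put $w_i\coloneqq\xi_{i+1}-\xi_i$. Lemma~\ref{lem:size} applies to each function $\eta_j(x,\xi_i(x)+s)$ over the set $\{w_i>0\}$.

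Apply the inductive hypothesis to $B$ and to the following functions, extended by zero:
\begin{itemize}
\item the $\xi_i$, the $w_i$, and the $\eta_j(x,\xi_i(x))$;
\item the characteristic functions of the sets $\{x:(x,\xi_i(x))\in P\}$, for $P\in\PP$;
\item the characteristic functions of the pieces, and the functions $b$, given by Lemma~\ref{lem:size}.
\end{itemize}
We obtain $h':|K'|\to B$. By Lemma~\ref{lem:rules}(iv), we may replace $K'$ by its barycentric subdivision. Then $w_i\circ h'$ is positive at some vertex of each simplex on which it is positive.

Let $L_i:|K'|\to\R$ be affine on each closed simplex and equal to $\xi_i\circ h'$ at the vertices. Then $L_i\leq L_{i+1}$, with equality exactly where $w_i\circ h'=0$. Hence the formula
\[
h\big(x,\,L_i(x)+t(L_{i+1}(x)-L_i(x))\big)\coloneqq\big(h'(x),\,\xi_i(h'(x))+t\,w_i(h'(x))\big),
\]
for $0\leq t\leq1$, defines a definable bijection $h:|K'|\times[-R,R]\to Q$. Both the argument and the value depend continuously on $(x,t)$, which ranges over a compact set. So $h$ is a homeomorphism.

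Over each simplex $\tau\in K'$, the domain of $h$ is divided into the graphs of the $L_i$ and the open bands between them. These pieces are relatively open convex polytopes, and $h$ is an analytic embedding on each. The image of each piece lies in one member of $\PP$. For a graph this holds by the choice of $h'$, and for a band because the image is connected and misses $S$. Let $K$ be a linear triangulation of the domain in which every piece is a union of simplices.

Let $\sigma\in K$ lie over $\tau$. The projection $\sigma\to\tau$ is affine, so all the functions in the above list pull back to elements of $\U_0(\sigma)$. If $\sigma$ lies in a graph, it follows at once that $h|_\sigma\in\OO(\sigma)^n$ and $\eta_j\circ h|_\sigma\in\U(\sigma)$.

Suppose that $\sigma$ lies in the band $L_i<y<L_{i+1}$. Then $t=(y-L_i)/(L_{i+1}-L_i)$ and $1-t$ are quotients of positive affine functions on $\sigma$, so they belong to $\U(\sigma)$. The functions $s$ and $w_i-s$ of Lemma~\ref{lem:size} pull back to $t\,(w_i\circ h')$ and $(1-t)(w_i\circ h')$, which are bounded elements of $\U(\sigma)$. Hence $h|_\sigma\in\OO(\sigma)^n$. By Lemmas~\ref{lem:size} and~\ref{lem:rules}(ii), each $\eta_j\circ h|_\sigma$ is comparable to an element of $\U(\sigma)$.

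In both cases, Lemma~\ref{lem:tests} gives $g_i\circ h|_\sigma\in\U_0(\sigma)$.
\qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
Apply Proposition~\ref{prop:normal} to the characteristic functions of the $X_i$ and to the components of $f$, extended by zero. Replace the complex by an isomorphic standard complex $K$ in $\R^N$; this does not change the barycentric coordinates. The mapping
\[
u\coloneqq(h,f\circ h):|K|\to\R^{n+m}
\]
is continuous and definable, and its components belong to $\OO(\sigma)$ for every $\sigma\in K$. We shall show that a single power substitution makes $u$ both differentiable and arc-analytic.

Write $I\in K$ if $I\subset\{1,\dots,N\}$ is the vertex set of a simplex $\sigma_I$ of $K$. For $\lambda\in[0,\infty)^N$, put $|\lambda|\coloneqq\sum\lambda_i$, and let $\lambda_J$ be obtained from $\lambda$ by setting the coordinates outside $J$ equal to zero. Extend $u$ continuously to the cone over $|K|$ by $u(\lambda)\coloneqq|\lambda|\,u(\lambda/|\lambda|)$ and $u(0)\coloneqq0$. For $I\in K$, define
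\[
u_I(\lambda)\coloneqq\sum_{J\subset I}(-1)^{|I\setminus J|}\,u(\lambda_J),\qquad\lambda\in[0,\infty)^N.
\]
This mapping is continuous, definable and homogeneous of degree one. It depends only on $\lambda_I$, and it vanishes whenever $\lambda_i=0$ for some $i\in I$. By inclusion and exclusion,
\begin{equation}
\label{eq:sum}
u=\sum_{I\in K}u_I\qquad\text{on the cone over }|K|.
\end{equation}
For non-empty $J\subset I$, Lemma~\ref{lem:rules}(iv) applies to the mapping $\sigma_I\to\sigma_J$, $\lambda\mapsto\lambda_J/|\lambda_J|$. So the components of $u_I|_{\sigma_I}$ belong to $\OO(\sigma_I)$.

We now choose two integers. Put $\mu_I\coloneqq\prod_{i\in I}\lambda_i$. By the {\L}ojasiewicz inequality, there is an integer $q\geq N$ such that $u_I\mu_I^{-1/q}$ is bounded on $\sigma_I$ for every $I\in K$. Next, cover each $\sigma_I^*$ by finitely many basic open sets on which the components of $u_I$ have representations \eqref{eq:regular}. Let $E_I$ be the finite set of monomials that occur in these open sets and representations. Choose an even integer $e\geq(p+1)q$ whose product with every exponent of every member of every $E_I$ is an even integer. Define
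\[
\Phi_I(x)\coloneqq u_I(x_1^e,\dots,x_N^e),\qquad x\in\R^N.
\]
This is a continuous definable mapping, and it vanishes on $Z_I\coloneqq\{\prod_{i\in I}x_i=0\}$.
\smallskip

We claim that $\Phi_I$ is of class $C^p$. By Lemma~\ref{lem:rules}(iii) and homogeneity, on the set $\{\mu_I>0\}$ each component of $u_I$ has the form
\[
\mu_I^{1/q}\,|\lambda_I|^{1-|I|/q}\,v(\lambda_I/|\lambda_I|),\qquad v\in\OO(\sigma_I).
\]
By Lemma~\ref{lem:rules}(i), the operators $\lambda_i\partial/\partial\lambda_i$ preserve the class of functions of this form. Since $q\geq|I|$, all such functions are $O(\mu_I^{1/q})$ on bounded sets. Now $x^\alpha\partial^\alpha$ is a polynomial in the operators $x_i\partial/\partial x_i=e\lambda_i\partial/\partial\lambda_i$. Therefore, on bounded subsets of $\R^N\setminus Z_I$,
\[
|\partial^\alpha\Phi_I(x)|\leq C\prod_{i\in I}|x_i|^{p+1-\alpha_i}\qquad\text{for }|\alpha|\leq p.
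\]
Extend these derivatives by zero on $Z_I$. The extensions are continuous. Those of order less than $p$ are locally $O(\mathrm{dist}(x,Z_I)^2)$, so they are differentiable at the points of $Z_I$, with derivative zero. The claim follows.
\smallskip

Next we show that $\Phi_I$ is arc-analytic and blow-analytic. Under the substitution $\lambda_i=x_i^e$, the members of $E_I$ become Laurent monomials in $x$ with even exponents. Let $\varphi:Y\to\R^N$ be an analytic mapping of a connected manifold. If $\varphi(Y)\subset Z_I$, then $\Phi_I\circ\varphi=0$. Otherwise $Y_0\coloneqq Y\setminus\varphi^{-1}(Z_I)$ is dense in $Y$, and we consider the following condition:
\begin{equation}
\label{eq:cond}
\text{for each }m\in E_I,\ \ m\circ\varphi\ \text{ extends to an analytic mapping }Y\to\R\mathbb{P}^1.
\end{equation}

Assume \eqref{eq:cond}, and fix $a\in Y$. Put $r\coloneqq\sum_{i\in I}\varphi_i^e$ and $\kappa\coloneqq(\varphi_i^e/r)_{i\in I}:Y_0\to\sigma_I$. Let $\omega\in\sigma_I^*$ be a cluster point of $\kappa$ at $a$, and let $V$ be a member of the chosen cover that contains $\omega$. By \eqref{eq:cond}, each of the positive functions $m\circ\kappa$, $m\in E_I$, has a limit in $[0,\infty]$ at $a$. This limit must be $m(\omega)$. Hence $\kappa$ maps all points of $Y_0$ close to $a$ into $V$. At those points,
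\[
\Phi_I\circ\varphi=r\cdot\Psi(m_1\circ\kappa,\dots,m_k\circ\kappa),
\]
with $\Psi$ and the $m_j$ as in \eqref{eq:regular}. The $m_j\circ\kappa$ have finite limits at $a$, so they extend analytically to $a$. Thus the right-hand side is analytic near $a$. By continuity, so is $\Phi_I\circ\varphi$.

Condition \eqref{eq:cond} always holds when $Y$ is an interval, so $\Phi_I$ is arc-analytic. Now write each member of each $E_I$ as $x^\alpha/x^\beta$ with $\alpha,\beta\in\N^N$. There is a finite composite $\pi$ of blowings-up with smooth algebraic centres which makes all the ideals $(x^\alpha,x^\beta)$ locally principal \cite{BM2}. Then $\pi$ satisfies \eqref{eq:cond} for every $I$, so all the $\Phi_I\circ\pi$ are analytic.
\smallskip

Finally, define
\[
(H,F)(x)\coloneqq\frac{\sum_{I\in K}\Phi_I(x)}{x_1^e+\dots+x_N^e+(1-x_1-\dots-x_N)^2}\,.
\]
The denominator is a positive polynomial, so $(H,F)$ is definable and satisfies (iii). By \eqref{eq:sum}, on $|K|$ we have $(H,F)=u\circ\chi$, where $\chi(x)\coloneqq(x_1^e,\dots,x_N^e)/\sum x_i^e$. The mapping $\chi$ is a homeomorphism of $|K|$ which restricts to an analytic diffeomorphism of every simplex. This gives (i) and (ii).
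\qed


\section{Uniformization with finite fibres}
\label{sec:cons}

Hironaka's uniformization theorem represents a compact subanalytic set as the analytic image of a compact manifold \cite[Thm.\,0.1]{BM0}. Fibres of positive dimension cannot be avoided there (Proposition~\ref{prop:no-analytic}). With arc-analytic mappings they can. All the statements of this section also hold with semialgebraic in place of subanalytic.

\begin{corollary}
\label{cor:unif}
Let $X\subset\R^n$ be compact and subanalytic, let $f:X\to\R^m$ be continuous and subanalytic, and let $p\in\N$. There exist a finite disjoint union $\Sigma$ of spheres and a subanalytic surjection $\varphi:\Sigma\to X$ with finite fibres, such that $\varphi$ and $f\circ\varphi$ are arc-analytic and of class $C^p$. If $X$ has pure dimension $d$, then so does $\Sigma$.
\end{corollary}

\begin{proof}
Take $K$ and $H$ from Theorem~\ref{thm:main}. For each maximal $I\in K$, squaring the coordinates maps the unit sphere of $\R^I$ onto the closure of $\sigma_I$, with finite fibres. Compose these mappings with $H$. If $X$ has pure dimension $d$, then every maximal simplex has dimension $d$.
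\qed
\end{proof}

A continuous subanalytic mapping cannot always be made simplicial by triangulating its source and target; the mapping $(x,y)\mapsto(x,xy)$ of the unit square is the usual example. It can always be made arc-analytic.

\begin{corollary}
\label{cor:maps}
Let $f:X\to Y$ be a continuous subanalytic mapping of compact subanalytic sets, and let $p\in\N$. There exist standard complexes $K$, $L$ and homeomorphisms $h:|K|\to X$, $g:|L|\to Y$ such that $h$, $g$ and $g^{-1}\circ f\circ h$ are restrictions of subanalytic arc-analytic $C^p$ mappings of Euclidean spaces.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $Y$, which gives $g$, and then to $X$ and $g^{-1}\circ f$.
\qed
\end{proof}

The next corollary says that the conclusions of \cite{AS1} and \cite{AS2} hold for arbitrary closed subanalytic sets and continuous subanalytic functions, after one injective arc-analytic substitution.

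\begin{corollary}
\label{cor:eq}
Let $X\subset M$ be compact subanalytic sets, and let $f:X\to\R$ be continuous and subanalytic. There exist a standard complex $K$ in $\R^N$ and a homeomorphism $h:|K|\to M$ such that $h^{-1}(X)$ is the zero set in $|K|$ of a polynomial, and both $h$ and $f\circ h|_{h^{-1}(X)}$ extend to subanalytic arc-analytic mappings of $\R^N$.
\end{corollary}

\begin{proof}
Extend $f$ to $M$ by the Tietze theorem, and apply Theorem~\ref{thm:main} to $M$, the subset $X$ and this extension. Then $h^{-1}(X)=|L|$ for a subcomplex $L$ of $K$. This is the zero set in $|K|$ of $\sum_{I\in K\setminus L}\prod_{i\in I}x_i$.
\qed
\end{proof}


\section{Limits of the theorem}
\label{sec:limits}

We first show that arc-analytic cannot be replaced by analytic, even for a semialgebraic disc.

\begin{proposition}
\label{prop:no-analytic}
Let $X=\{(x,y,z)\in\R^3:x^4+y^4=z^4,\ 0\leq z\leq1\}$. No triangulation of $X$ is analytic on all closed simplices, and $X$ is not the image of a compact analytic manifold under an analytic mapping with finite fibres.
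\end{proposition}

\begin{proof}
Suppose that $h=(h_1,h_2,h_3)$ is a mapping of either kind. Its domain has dimension at most two, and $h^{-1}(0)$ is finite. Fix $a\in h^{-1}(0)$ and, in the first case, a closed simplex containing $a$. We may ignore isolated points. The germ of $[h_1:h_2:h_3]$ at $a$ complexifies to a meromorphic mapping from a smooth curve or surface to the Fermat quartic. It has no point of indeterminacy, since resolving one would give a non-constant mapping from the Riemann sphere to a curve of genus three. So $[h_1:h_2:h_3]$ has a limit at $a$ along the simplex or manifold. By compactness, $X$ then has only finitely many limit directions at the origin. This is absurd, since $X$ is a cone over a closed curve.
\qed
\end{proof}

\begin{remark}
\label{rem:sharp}
A subanalytic $C^\infty$ function on $\R^N$ is analytic \cite[\S7]{BM0}, so Theorem~\ref{thm:main} fails for $p=\infty$. Nor can the inverse of the triangulation be required to be arc-analytic, even for a circle: an analytic arc in a standard complex stays in one closed simplex.
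\end{remark}

The substitution in Corollary~\ref{cor:eq} cannot be dropped for arc-symmetric $X$, by Adamus's example in the four-torus \cite[Prop.\,2.1]{A2}. His argument uses the points at which the set is not analytic. We show that equations can fail to exist already in dimension three, and for a set that is analytic at every point. The surface $P$ below was used in \cite[Prop.\,3.1]{A2} to study Krull dimension. Constructions of this kind go back to Bruhat and Cartan \cite{BC}.

\begin{proposition}
\label{prop:three}
The torus $M=(S^1)^3$ contains a compact real analytic surface $X$ such that every globally subanalytic arc-analytic function on $M$ which vanishes on $X$ is identically zero.
\end{proposition}

\begin{proof}
Use the coordinates given by the covering $(s,y,z)\mapsto(e^{is},e^{i(\sqrt2s+z)},e^{iy})$, which is injective on the cube $(-2,2)^3$. Let $B\subset M$ be the image of the plane $\{y=0\}$. The image $\ell$ of the line $\{y=z=0\}$ is dense in $B$. Put
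\[
P\coloneqq\{(a,b,bc):a^2+b^2+c^2=1\}\qquad\text{and}\qquad X\coloneqq B\cup P.
\]
In the cube, $X$ is given by $y\,(z^2-y^2(1-s^2-y^2))=0$, and outside the compact set $P$ it coincides with $B$. So $X$ is a closed analytic set, and in particular it is arc-symmetric.

Suppose that $f\not\equiv0$ is globally subanalytic, arc-analytic, and zero on $X$. Its non-analyticity locus $S(f)$ is closed, of dimension at most one \cite{BM1}, and arc-symmetric \cite[Thm.\,3.1]{KP}. Hence $S(f)$ contains no subarc of $\ell$. Since $f$ vanishes on no open subset of $M$, there is a least $m$ such that $\partial_y^mf$ is not identically zero on $B\setminus S(f)$. Near a point $(s,0,0)\notin S(f)$ with $|s|<1$, we have $f=y^mg$ with $g$ analytic. The function $g$ vanishes on $P\setminus B$, whose closure contains the nearby points of the $s$-axis. Therefore $c(s)\coloneqq\partial_y^mf(s,0,0)$ vanishes on an interval.

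Fix $s_0\in\R$. Near $(s_0,0)$, the function $f(s,y,0)$ of two variables becomes analytic after finitely many blowings-up of points \cite{BM1}. For large $k$, the germ $(t,y)\mapsto(s_0+t,t^ky)$ lifts through these blowings-up, so $f(s_0+t,t^ky,0)$ is analytic at the origin. Thus $t^{km}c(s_0+t)$ agrees with an analytic germ for small $t\neq0$. By analytic continuation, $c$ vanishes outside a closed discrete subset of $\R$. Hence $\partial_y^mf$ vanishes on a dense subset of $B\setminus S(f)$, and so on all of it. This contradicts the choice of $m$.
\qed
\end{proof}

Our proof of Theorem~\ref{thm:main} uses compactness to choose one projection and one exponent for the whole set. We have not proved the non-compact version, and we leave it as a conjecture.

\begin{conjecture}
\label{conj:closed}
For every $p\in\N$, every closed subanalytic subset of $\R^n$ has a locally finite subanalytic triangulation which is arc-analytic and of class $C^p$ on each closed simplex.
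\end{conjecture}


\end{document}
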